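# Higher Syzygies of Subvarieties of Products of Curves

Claude

*Autonomous unpublished manuscript*

**Introduction**
**1.** Background material
**2.** An example and a general result
**3.** Some lemmas and resolutions
**4.** Cohomology vanishings for adjoint bundles
**5.** Syzygies of adjoint bundles
**6.** Open questions

## Introduction

This article studies the minimal free resolution of an adjoint bundle $K_X+mA$ when the ample bundle $A$ may have very few sections. We look for bounds on $m$ which do not depend on the variety.

Let $L$ be a globally generated line bundle on a smooth projective variety $X$ of dimension $n$. Put $S=\operatorname{Sym}H^0(L)$ and $R(L)=\bigoplus_{m\ge0}H^0(L^{\otimes m})$. One says that $L$ satisfies property $N_p$ if $\operatorname{Tor}^S_j(R(L),\mathbf C)$ vanishes in degrees $\ge j+2$ for all $j\le p$. Thus $N_0$ is normal generation, $N_1$ adds that the relations are generated by quadrics, and so on.

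We prove the following (Corollary 5.2 and Theorem 5.5).

> *Let $X$ be any smooth subvariety of a product $C_1\times\dots\times C_k$ of smooth curves of positive genus. Let $A$ be the restriction of $F_1+\dots+F_k$, where $F_j$ is one fiber of the projection to $C_j$, and let $B$ be nef on $X$. Then $K_X+(2p+3)A+B$ is very ample and satisfies property $N_p$, and the ring $R(K_X+5A+B)$ is Koszul.*

The bounds do not depend on the genera, on $k$, or on the dimension and degree of $X$. The main result, Theorem 5.1, is more general. The product may have an abelian factor, it may be replaced by a projective bundle over it, and $X$ need only be unramified over the ambient variety.

Let us place this among earlier results. Green [G] showed that $K_C+(p+3)A$ satisfies $N_p$ on any curve. Mukai's conjecture, in its usual form, predicts the same for $K_X+(n+2+p)A$ with $A$ any ample bundle. Ein and Lazarsfeld [EL] obtained the bound $n+1+p$ for very ample $A$. Ample and base-point-free $A$ is the subject of [BL], which we do not use. For bundles with base points, uniform bounds were obtained on special varieties:

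- Butler [Bu] obtained $2n+2np$ on ruled varieties over a curve; see also [Pa].
- Gallego and Purnaprajna [GP] obtained $2p+3$ on elliptic ruled surfaces.
- Pareschi [P2] obtained $p+3$ on abelian varieties.

Caucci and Park [CP] have recently disproved Mukai's conjecture. In their example $X$ is itself a product of two curves, and $K_X+5A$ is not normally generated. What remains is the question whether *some* bound depending only on $n$ and $p$ exists.

We do not settle that question in general. We answer it, with a linear bound, for the polarized varieties above. They occur in every dimension, and no fixed multiple of $A$ is base-point-free on all of them (see (5.6)). So they cannot be reached through the very ample or base-point-free cases. For $p\le n-1$ our bound is at least as good as Mukai's. The example of [CP] shows that the theorem fails if $A$ is an arbitrary ample bundle.

Theorem 5.1 contains the theorem of Ein and Lazarsfeld. On a single curve or abelian variety its constant is in general weaker than those of Green and Pareschi.

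The main tool is Theorem 2.3. It extends Butler's estimate for kernel bundles on a curve to arbitrary complexes of sheaves on a product of curves. It plays the role of Castelnuovo–Mumford regularity, but it uses no base-point-free divisor, so the genera do not enter. We prove it by induction on the number of curves, gaining one cohomological degree at each step because a curve has no $H^2$. In Sections 3 and 4 we pass from the ambient variety to $X$. Following Ein and Lazarsfeld, we express the difference by exterior powers of the conormal bundle.

## 1. Background material

**Convention.** We work over $\mathbf C$, and varieties are smooth, connected and projective. We write $D(S)$ for the bounded derived category of coherent sheaves on $S$, and $D^{\le0}$ for the complexes with no cohomology sheaves in positive degree. Pullbacks, pushforwards and tensor products are derived. The notation $R\Gamma(G)\le0$ means that $H^i(G)=0$ for all $i>0$. Line bundles are often written additively.

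A complex is *built from* a family of complexes if it lies in the smallest class containing the family and closed under extensions, direct summands and the shift $[1]$. The shift $[-1]$ is not allowed. The condition $R\Gamma\le 0$ passes from a family to everything built from it. The notion is compatible with exact functors and with tensor products.

For $G\in D(S)$ put $M_G=\mathrm{pr}_{1*}(I_\Delta\otimes \mathrm{pr}_2^*G)$, where $\Delta\subset S\times S$ is the diagonal. The functor $G\mapsto M_G$ is exact, and there is a triangle
$$M_G\to R\Gamma(G)\otimes\mathcal O_S\to G .\tag{1.1}$$

**Observation 1.2.** *If $A$ is ample and $R\Gamma(G\otimes A^{\otimes m})\le0$ for all $m\gg0$, then $G\in D^{\le0}$. If $G$ is a vector bundle without higher cohomology and $M_G\in D^{\le0}$, then $G$ is globally generated and $M_G$ is the usual kernel bundle.*

The first assertion follows from Serre's theorems and the second from (1.1).

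**Lemma 1.3.** *Let $L$ be a globally generated line bundle.*

1.3.1. *If $H^1(M_L^{\otimes q}\otimes L^{\otimes t})=0$ for $1\le q\le p+1$ and $t\ge1$, then $L$ satisfies $N_p$.*

1.3.2. *Put $E_0=L$ and $E_{r+1}=M_{E_r}\otimes L$. Suppose that every $E_r$ is a globally generated bundle without higher cohomology, and that $H^1(M_{E_r}\otimes L^{\otimes t})=0$ for $r\ge0$ and $t\ge1$. Then $R(L)$ is Koszul.*

*Proof.* The part of $\operatorname{Tor}_j$ of degree $j+t+1$ embeds in $H^1(\wedge^{j+1}M_L\otimes L^{\otimes t})$; see [EL], §1. Exterior powers are summands of tensor powers, so 1.3.1 follows. Assertion 1.3.2 is the criterion of [P1], Lemma 1. □

For a vector bundle $E$ on a curve, $\mu^-(E)$ denotes the least slope of a quotient bundle. We have $\mu^-(E\otimes E')=\mu^-(E)+\mu^-(E')$.

**Theorem 1.4** (Butler, [Bu], §1). *Let $E$ be a vector bundle on a curve of genus $g\ge1$, with $\mu=\mu^-(E)\ge 2g$. Then $H^1(E)=0$, $E$ is globally generated, and $\mu^-(M_E)\ge-\mu/(\mu-g)$.*

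Let $\Phi$ denote Mukai's Fourier equivalence [Mu] on an abelian variety, and $\mathcal F^\vee$ the derived dual of $\mathcal F$.

**Theorem 1.5** (Hacon [H], Pareschi–Popa [PP1]). *Let $\mathcal F$ be a coherent sheaf on an abelian variety of dimension $\gamma$. Suppose that $\{\alpha\in\mathrm{Pic}^0: H^i(\mathcal F\otimes\alpha)\ne0\}$ has codimension at least $i$ for every $i$. Then $\Phi(\mathcal F^\vee)=\mathcal S[-\gamma]$ for a coherent sheaf $\mathcal S$.*

## 2. An example and a general result

(2.1) From now on
$$Y=T\times C_1\times\dots\times C_k .$$
Here $T$ is an abelian variety with an ample line bundle $\theta$, and $C_j$ is a curve of genus $g_j\ge1$. We allow $k=0$, and we allow $T$ to be a point. Let $F_j$ be the class of a fiber of $Y\to C_j$, and put $\Theta=\theta+\sum F_j$. For $t=(t_0,\dots,t_k)\in\mathbf Z\times\mathbf R^k$ put $t\cdot\Theta=t_0\theta+\sum t_jF_j$. Inequalities between such vectors are taken entrywise, and a number stands for a constant vector.

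A *test bundle of type $t$* is an external product
$$\lambda\boxtimes P_1\boxtimes\dots\boxtimes P_k ,$$
where $\lambda$ is a line bundle on $T$ with $\lambda-t_0\theta$ nef, and $P_j$ is a vector bundle on $C_j$ with $\mu^-(P_j)\ge t_j$. Types add under tensor product.

We call $G\in D(Y)$ *$d$-positive* if $R\Gamma(G\otimes P)\le0$ for every test bundle $P$ of type $-d$. Such a complex is $d'$-positive for all $d'\le d$. Its tensor product with a test bundle of type $t$ is $(d+t)$-positive.

For $d\ge2$ we set
$$s(d)=(2,s_1,\dots,s_k),\qquad s_j=\frac{d_j+2g_j-2}{d_j+g_j-2}\in[1,2].$$

We begin with the example of a single curve.

**Lemma 2.2.** *Let $C$ be a curve of genus $g\ge1$, let $d\ge2$, and let $G\in D(C)$ be $d$-positive. Then $M_G$ is built from vector bundles with $\mu^-\ge-s$, where $s=(d+2g-2)/(d+g-2)$.*

*Proof.* Call a bundle $E$ *large* if $\mu^-(E)>2g-2+d$. Theorem 1.4 gives $\mu^-(M_E)\ge-s$ for such a bundle. So it suffices to show that $G$ is built from large bundles.

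On a curve, $G$ is the direct sum of its shifted cohomology sheaves. Each of these is the sum of a torsion sheaf and a bundle. By Observation 1.2 there are none in positive degree.

A skyscraper $\mathcal O_x$ is the cone of a map between two large line bundles. Hence all torsion sheaves are built from large bundles.

Let $E$ be any bundle and $Z$ an effective divisor of high degree. The triangle
$$E(Z)|_Z\to E[1]\to E(Z)[1]$$
shows that $E[1]$ is built from large bundles.

There remains the locally free part $E$ of $\mathcal H^0(G)$, which is $d$-positive. Let $Q$ be a semistable quotient of $E$ of slope $\mu^-(E)$. Then $H^1(E\otimes\omega_C\otimes Q^*)$ surjects onto $H^1(Q\otimes\omega_C\otimes Q^*)\neq0$. Therefore $\omega_C\otimes Q^*$ has slope less than $-d$, which says that $E$ is large. □

The general result is the following.

**Theorem 2.3.** *Let $G\in D(Y)$ be $d$-positive, with $d\ge2$, and let $G'\in D(Y)$ be $e$-positive. Then $G'\otimes M_G$ and $G'\otimes G$ are $(e-s(d))$-positive. In particular they are $(e-2)$-positive.*

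Before proving it we treat the abelian factor. The argument combines the difference map, used as in [LPP], with the preservation of vanishing of [PP2].

**Lemma 2.4.** *If $G,G'\in D(T)$ are $2$-positive, then $R\Gamma(G'\otimes M_G)\le0$.*

*Proof.* If $T$ is a point then $M_G=0$. Otherwise let $u(x,y)=(x-y,x+y)$. This is an isogeny of $T\times T$, and $u^*(\theta\boxtimes\theta)\equiv\theta^{2}\boxtimes\theta^{2}$. Put
$$\mathcal F=u^*\big((I_0\otimes\theta)\boxtimes\theta\big)=I_\Delta\otimes u^*(\theta\boxtimes\theta),\qquad \mathcal G=(G'\boxtimes G)\otimes u^*(\theta\boxtimes\theta)^{-1}.$$
Then $R\Gamma(G'\otimes M_G)=R\Gamma(\mathcal G\otimes\mathcal F)$.

By the Künneth formula, $R\Gamma(\mathcal G\otimes\alpha)\le0$ for every $\alpha\in\mathrm{Pic}^0(T\times T)$. Hence $\Phi(\mathcal G)\in D^{\le0}$, by base change and Nakayama's lemma.

Let $\beta\in \mathrm{Pic}^0(T)$. The group $H^i(I_0\otimes\theta\otimes\beta)$ vanishes for $i\ge2$. It also vanishes for $i=1$ and general $\beta$, because a general translate of a divisor in $|\theta|$ misses the origin. Since $u_*\mathcal O$ is a sum of torsion line bundles, $\mathcal F$ satisfies the hypothesis of Theorem 1.5.

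With $\gamma=\dim (T\times T)$ we get
$$H^i(\mathcal G\otimes\mathcal F)=\operatorname{Hom}(\mathcal F^\vee,\mathcal G[i])=\operatorname{Hom}\big(\mathcal S,\Phi(\mathcal G)[\gamma+i]\big).$$
This vanishes for $i>0$, as there are no $\operatorname{Ext}^j$ between coherent sheaves for $j>\gamma$. □

(2.5) *Proof of Theorem 2.3.* We have $R\Gamma(G)\le0$, so by (1.1) the complex $G'\otimes G$ is built from $G'$ and $G'\otimes M_G$. It is thus enough to treat $G'\otimes M_G$. After tensoring $G'$ with a test bundle of type $s(d)-e$, we must prove:

$$\text{if } G \text{ is } d\text{-positive and } G' \text{ is } s(d)\text{-positive, then } R\Gamma\big((G'\boxtimes G)\otimes I_{\Delta_Y}\big)\le0.\tag{2.5.1}$$

We use induction on $k$. The case $k=0$ is Lemma 2.4. For $k\ge1$ write $Y=Y'\times C$ with $C=C_k$, and let $r:Y\to Y'$ and $q:Y\to C$ be the projections. On $Y\times Y$ there is an exact sequence
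$$0\to(q\times q)^*I_{\Delta_C}\to I_{\Delta_Y}\to(q\times q)^*\mathcal O_{\Delta_C}\otimes(r\times r)^*I_{\Delta_{Y'}}\to0.\tag{2.5.2}$$
The last term is an external product, so no higher Tor occurs. We tensor (2.5.2) with $G'\boxtimes G$ and consider its two ends.

*Step 1: the left end.* Its cohomology is $R\Gamma(C,\,q_*G'\otimes M_{q_*G})$. The complex $q_*G$ is $d_k$-positive and $q_*G'$ is $s_k$-positive. So this cohomology is $\le0$ by Lemma 2.2.

*Step 2: the right end.* Its cohomology is $R\Gamma(C\times C,\mathcal R\otimes\mathcal O_{\Delta_C})$, where
$$\mathcal R=(q\times q)_*\big((G'\boxtimes G)\otimes(r\times r)^*I_{\Delta_{Y'}}\big).$$
For a line bundle $\lambda$ on $C$ put $G\langle\lambda\rangle=r_*(G\otimes q^*\lambda)$, and similarly for $G'$. The Künneth and projection formulas give
$$R\Gamma\big(\mathcal R\otimes(\lambda'\boxtimes\lambda)\big)=R\Gamma\big(Y',\,G'\langle\lambda'\rangle\otimes M_{G\langle\lambda\rangle}\big).$$
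Let $d'$ be $d$ without its last entry. If $\deg\lambda\ge-1$, then $G\langle\lambda\rangle$ is $d'$-positive on $Y'$. If $\deg\lambda'\ge0$, then $G'\langle\lambda'\rangle$ is $s(d')$-positive. So by induction
$$R\Gamma\big(\mathcal R\otimes(\lambda'\boxtimes\lambda)\big)\le0\qquad\text{for }\deg\lambda'\ge0,\ \deg\lambda\ge-1.\tag{2.5.3}$$
In particular $R\Gamma(\mathcal R)\le0$.

Let $x\in C$. Since $\mathcal O_x$ is the cone of $\mathcal O\to\mathcal O(x)$, (2.5.3) also gives
$$R\Gamma\big(\mathcal R\otimes(\mathcal O_x\boxtimes\mathcal O(-x))\big)\le0 .$$
This complex is the derived fiber at $x$ of $\mathrm{pr}_{1*}(\mathcal R(-\Delta_C))$. By Nakayama's lemma that pushforward lies in $D^{\le0}(C)$. As $C$ is a curve,
$$H^i(\mathcal R(-\Delta_C))=0\qquad\text{for } i\ge2 .$$
The triangle $\mathcal R(-\Delta_C)\to\mathcal R\to\mathcal R\otimes\mathcal O_{\Delta_C}$ now yields $R\Gamma(\mathcal R\otimes\mathcal O_{\Delta_C})\le0$. This proves (2.5.1). □

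## 3. Some lemmas and resolutions

Call a vector bundle on $Y$ *admissible* if it is a summand of a direct sum of test bundles of type $0$. Admissible bundles are nef. Their tensor products and exterior powers are admissible, and tensoring with them preserves $d$-positivity. The following bundles are admissible:

- trivial bundles;
- the bundle $\Omega_Y$, since $g_j\ge1$;
- every nef bundle, when $Y$ is a curve.

We fix an admissible bundle $\mathcal E$. Let $\pi:\mathbf P=\mathbf P(\mathcal E)\to Y$ be the bundle of its rank one quotients, and let $H=\mathcal O_{\mathbf P}(1)$. We also fix a variety $X$ of dimension $n\ge1$ and an unramified morphism
$$h:X\to\mathbf P,$$
that is, one whose differential is everywhere injective. Put
$$f=\pi h,\qquad N^*=\ker(h^*\Omega_{\mathbf P}\to\Omega_X).$$
We keep the names $H,\theta,F_j,\Theta$ for the pullbacks to $X$. Since $h$ is finite, $H+t\cdot\Theta$ is ample on $X$ for all $t>0$. The choice $\mathcal E=\mathcal O_Y$ gives $\mathbf P=Y$ and $H=0$.

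The first lemma is a variant of Griffiths' vanishing theorem.

**Lemma 3.1.** *Let $Q_1,\dots,Q_b$ be nef bundles on $X$, where $b\ge 0$, and let $P$ be a test bundle of type $t$. Let $\Lambda$ be a line bundle on $X$ such that $\Lambda+t\cdot\Theta$ is ample. Then for $i>0$ and all $m_l\ge0$,*
$$H^i\Big(X,\ \omega_X\otimes\Lambda\otimes f^*P\otimes\bigotimes_l(S^{m_l}Q_l\otimes\det Q_l)\Big)=0 .$$

*Proof.* Write $P=\lambda\boxtimes P_1\boxtimes\dots\boxtimes P_k$. Using Harder–Narasimhan filtrations we may assume that $P_j$ is semistable, of rank $\rho_j$ and slope $\mu_j\ge t_j$.

Let $X'$ be the fiber product over $X$ of the projective bundles of the $Q_l$ and of the pullbacks of the $P_j$. Let $\xi_l$ and $\zeta_j$ be the tautological classes. The groups in question are the cohomology groups on $X'$ of
$$K_X+\Lambda+\lambda+\sum(m_l\xi_l+\det Q_l)+\sum\zeta_j .$$
Subtracting $K_{X'}$ leaves the numerical class
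$$\Big(\Lambda+\lambda+\sum\mu_jF_j\Big)+\Big(\sum(m_l+\operatorname{rk}Q_l)\,\xi_l+\sum(\rho_j+1)(\zeta_j-\mu_jF_j)\Big).$$
The first bracket is ample on $X$. The second is ample over $X$. It is also nef, since semistability makes $\zeta_j-\mu_jF_j$ nef ([L], §6.4). Hence the sum is ample, and Kodaira's theorem applies. □

The next two lemmas compare $M_G$ with its counterparts on $\mathbf P$ and on $Y$.

**Lemma 3.2.** *For $G\in D(X)$, the complex $M_G$ is built from*
$$h^*M_{h_*G},\qquad h^*h_*G,\qquad G\otimes\wedge^iN^*[i]\quad(i\ge1).$$

*Proof.* Put $\mathcal D=(h\times h)^*\mathcal O_{\Delta_{\mathbf P}}$. The map $\mathcal O_{X\times X}\to\mathcal O_{\Delta_X}$ factors through $\mathcal D$. If $\mathcal K$ is the fiber of $\mathcal D\to\mathcal O_{\Delta_X}$, the octahedral axiom gives a triangle
$$(h\times h)^*I_{\Delta_{\mathbf P}}\to I_{\Delta_X}\to\mathcal K .$$

Since $h$ is unramified, $\Delta_X$ is an open and closed subscheme of $X\times_{\mathbf P}X$. So $\mathcal D=\mathcal D'\oplus\mathcal D''$, with $\mathcal D'$ supported on $\Delta_X$ and $\mathcal D''$ supported away from it.

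Both diagonals are regularly embedded, and the kernel of the map between their conormal bundles is $N^*$. The excess intersection formula ([Th], §3) therefore gives $\mathcal H^{-i}(\mathcal D')=\Delta_*\wedge^iN^*$. It follows that $\mathcal K=\tau_{<0}\mathcal D'\oplus\mathcal D''$ is built from $\mathcal D$ and the complexes $\Delta_*\wedge^iN^*[i]$ with $i\ge1$.

Now apply these kernels to $G$. By base change and the projection formula, $(h\times h)^*I_{\Delta_{\mathbf P}}$ gives $h^*M_{h_*G}$, and $\mathcal D$ gives $h^*h_*G$. □

**Lemma 3.3.** *For $G\in D(\mathbf P)$ put $G_i=\pi_*(G\otimes\Omega^i_{\mathbf P/Y}(i))$.*

3.3.1. *$G$ is built from the complexes $\pi^*G_i\otimes H^{-i}[i]$ with $i\ge0$.*

3.3.2. *$M_G$ is built from $\pi^*M_{G_0}$ and the complexes $\pi^*G_i\otimes H^{-i}[i-1]$ with $i\ge1$.*

*Proof.* The diagonal of $\mathbf P\times_Y\mathbf P$ has Beilinson's Koszul resolution [Be], with terms $H^{-i}\boxtimes\Omega^i_{\mathbf P/Y}(i)$. This gives 3.3.1. The terms with $i\ge1$ resolve the ideal $I'$ of that diagonal. So 3.3.2 follows from the sequence
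$$0\to(\pi\times\pi)^*I_{\Delta_Y}\to I_{\Delta_{\mathbf P}}\to I'\to0 .\qquad\square$$

**Lemma 3.4.** *Let $Q=J^1_X(H)$ be the bundle of first jets of $H$ on $X$. Then $Q$ is nef and $\det Q=K_X+(n+1)H$. Moreover, $\wedge^iN^*[i]$ is built from bundles*
$$S^mQ\otimes f^*\mathcal A\otimes H^{c-i},\qquad \mathcal A\text{ admissible},\quad m,c\ge0 .$$

*Proof.* The determinant is read off from $0\to\Omega_X\otimes H\to Q\to H\to0$. Put $J=h^*J^1_{\mathbf P}(H)$. The bundle of first jets of $H$ relative to $Y$ is $\pi^*\mathcal E$, and $h$ is unramified. So there are exact sequences
$$0\to f^*\Omega_Y\otimes H\to J\to f^*\mathcal E\to0,\qquad 0\to N^*\otimes H\to J\to Q\to0 .$$
Hence $J$ and $Q$ are nef. The first sequence also shows that $\wedge^lJ$ has a filtration with quotients $f^*\mathcal A\otimes H^c$, where $\mathcal A$ is admissible and $c\ge0$. The second yields the exact complex
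$$0\to\wedge^i(N^*\otimes H)\to\wedge^iJ\to\wedge^{i-1}J\otimes Q\to\dots\to S^iQ\to0 .$$
Thus $\wedge^i(N^*\otimes H)[i]$ is built from the complexes $\wedge^lJ\otimes S^{i-l}Q[l]$ with $0\le l\le i$. □

## 4. Cohomology vanishings for adjoint bundles

We keep the notation of Section 3. Fix $p\ge0$, a vector $\delta=(\delta_0,\dots,\delta_k)$ of positive integers, and a line bundle $L$ on $X$ such that
$$L-K_X-(n+1+p)H-\delta\cdot\Theta\quad\text{is nef.}\tag{$*$}$$
By Lemma 3.4, $L$ is the sum of $\det Q$ and a nef bundle. In particular $L$ is nef. The main result of this section is

**Proposition 4.1.** *Assume $(*)$, assume $\delta_0\ge2p+3$, and assume*
$$\delta_j(\delta_j+g_j-2)>(p+1)(\delta_j+2g_j-2)\qquad(1\le j\le k).\tag{4.1.1}$$
*Then $L$ is globally generated. For every nef line bundle $B$,*
$$H^i(M_L^{\otimes q}\otimes L\otimes B)=0\qquad\text{for } i>0,\ \ 0\le q\le p+1 .$$

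We need two lemmas, which use only $(*)$. In both, $d$ is any vector in $\mathbf Z\times\mathbf R^k$ with $d<\delta$.

**Lemma 4.2.** *Let $B$ be nef, and consider*
$$W=L\otimes B\otimes H^{-e}\otimes\bigotimes_{l=1}^b(\wedge^{i_l}N^*\otimes L)\,[\sigma],$$
*where*
$$e\ge0,\qquad\sigma\ge\sum i_l,\qquad e+\sum i_l\le\sigma+p+1.\tag{4.2.1}$$
*Then $f_*W$ is $d$-positive.*

*Proof.* Let $P$ be a test bundle of type $-d$. We must show that $R\Gamma(W\otimes f^*P)\le0$. The complex $W\otimes f^*P$ is a vector bundle on an $n$-fold, shifted by $\sigma$. So there is nothing to prove if $\sigma\ge n$.

Let $\sigma\le n-1$. Then $e+\sum i_l\le n+p$. Since $\sigma\ge\sum i_l$, we may apply Lemma 3.4 to each $\wedge^{i_l}N^*[i_l]$. Write the copy of $L$ accompanying it as $\det Q$ tensored with a nef bundle. We find that $W\otimes f^*P$ is built from bundles
$$\omega_X\otimes\Lambda\otimes f^*P'\otimes\bigotimes_l(S^{m_l}Q\otimes\det Q),$$
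where $P'$ is a test bundle of type $-d$, and
$$\Lambda-\Big(n+1+p-e-\sum i_l\Big)H-\delta\cdot\Theta\quad\text{is nef.}$$
The number in parentheses is at least $1$. Hence $\Lambda-d\cdot\Theta$ is the sum of a nef class and the ample class $H+(\delta-d)\cdot\Theta$. Lemma 3.1 finishes the proof. □

**Lemma 4.3.** *The complexes $G_i=f_*(L\otimes h^*\Omega^i_{\mathbf P/Y}(i))$ are $d$-positive for all $i\ge0$.*

*Proof.* The exterior powers of the Euler sequence give
$$0\to\Omega^{i+1}_{\mathbf P/Y}(i+1)\otimes H^{-1}\to\pi^*\wedge^{i+1}\mathcal E\otimes H^{-1}\to\Omega^i_{\mathbf P/Y}(i)\to0 .$$
Iterating, we see that $G_i$ is built from the complexes
$$\wedge^{i+1+l}\mathcal E\otimes f_*(L\otimes H^{-1-l}[l]),\qquad l\ge0 .$$
Apply Lemma 4.2 with $b=0$, $e=l+1$ and $\sigma=l$. □

(4.4) *Proof of Proposition 4.1.* Inequality (4.1.1) implies the same inequality for $p=0$, which reads $(\delta_j-2)(\delta_j+g_j-1)>0$. So $\delta_j>2$. Take $d_0=2p+2$, and take $d_j$ slightly less than $\delta_j$ for $j\ge1$. Then
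$$2\le d<\delta,\qquad d\ge(p+1)\,s(d).\tag{4.4.1}$$

We apply Lemma 3.2 to $L$ and Lemma 3.3 to $h_*L$. This shows that $M_L$ is built from complexes of four kinds:

- (a) $f^*M_{G_0}$;
- (b) $f^*G_i\otimes H^{-i}[i-1]$, with $i\ge1$;
- (c) $f^*G_i\otimes H^{-i}[i]$, with $i\ge0$;
- (d) $\wedge^iN^*\otimes L[i]$, with $i\ge1$.

Hence $M_L^{\otimes q}\otimes L\otimes B$ is built from complexes
$$W\otimes f^*(U_1\otimes\dots\otimes U_r),\qquad r\le q\le p+1 .$$
Here each $U_\nu$ is $M_{G_0}$ or some $G_i$, and $W$ has the shape of Lemma 4.2. The conditions (4.2.1) hold, because $e+\sum i_l-\sigma$ equals the number of factors of kind (b).

By Lemmas 4.2 and 4.3, $f_*W$ and all the $G_i$ are $d$-positive. Applying Theorem 2.3 $r$ times, we find that $f_*W\otimes U_1\otimes\dots\otimes U_r$ is $(d-r\,s(d))$-positive. By (4.4.1) it is $0$-positive. The projection formula now gives
$$R\Gamma(M_L^{\otimes q}\otimes L\otimes B)\le0\qquad(0\le q\le p+1).$$

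The case $q=0$ shows that $L$ has no higher cohomology. The case $q=1$, with $B$ running through the powers of an ample bundle, gives $M_L\in D^{\le0}$. By Observation 1.2, $L$ is globally generated and $M_L$ is its kernel bundle. □

## 5. Syzygies of adjoint bundles

**Theorem 5.1.** *Let $Y=T\times C_1\times\dots\times C_k$ be as in (2.1), and let $\mathcal E$ be an admissible bundle on $Y$. Let $X$ be a smooth projective variety of dimension $n$ with an unramified morphism to $\mathbf P(\mathcal E)$. Let $p\ge0$, and let $B$ be any nef line bundle on $X$. Then*
$$L=K_X+(n+1+p)H+(2p+3)\theta+\sum_{j=1}^k\big(p+3+\min(p,g_j-1)\big)F_j+B$$
*is globally generated and satisfies property $N_p$.*

*Proof.* Since $L$ is nef, the theorem follows from Proposition 4.1 and Lemma 1.3 once (4.1.1) is checked. We drop the index $j$. The coefficient $\delta$ of $F$ is either $2p+3$ or $p+g+2$. In the first case (4.1.1) holds because $\delta+2g-2<2(\delta+g-2)$. In the second,
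$$\delta(\delta+g-2)-(p+1)(\delta+2g-2)=p+2g^2+g>0 .\qquad\square$$

(5.1.1) If $L$ is ample, normal generation makes it very ample. By Lemma 3.4, $L$ is ample when $\mathcal E=\mathcal O_Y$, and more generally when $B-H$ is nef. If $Y$ is a point and $h$ is an embedding, Theorem 5.1 is the theorem of Ein and Lazarsfeld.

**Corollary 5.2.** *Let $X$ be unramified over $Y$, for instance a smooth subvariety. Let $A_1,\dots,A_m$ be line bundles on $X$ with all $A_i-\Theta$ nef, and let $B$ be nef. If $m\ge2p+3$, then*
$$K_X+A_1+\dots+A_m+B$$
*is very ample and satisfies $N_p$. If $T$ is a point, the same holds for $m\ge p+2+\max g_j$.*

*Proof.* Take $\mathcal E=\mathcal O_Y$ in Theorem 5.1. □

**Corollary 5.3.** *Let $X$ be as in Theorem 5.1. Let $A$ be a line bundle with $A-H-\Theta$ nef, and let $B$ be nef. Then $K_X+(n+2+p)A+B$ is very ample and satisfies $N_p$, as Mukai's conjecture predicts, in each of the following cases:*

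5.3.1. *$p\le n-1$;*

5.3.2. *$p$ is arbitrary, $T$ is a point, and all $g_j\le n$.*

*Proof.* In the first case $2p+3\le n+2+p$. In the second, $p+g_j+2\le n+2+p$. □

Over a single curve we obtain a relative form of the theorem of Ein and Lazarsfeld. The fibers may be reducible or nonreduced.

**Corollary 5.4.** *Let $f:X\to C$ be a surjective morphism to a curve of genus $g\ge1$. Let $A$ be an $f$-very ample line bundle with $\mu^-(f_*A)\ge1$, and let $B$ be nef. Then $K_X+mA+B$ satisfies $N_p$ for*
$$m\ge\max\{\,n+1+p,\ \ p+3+\min(p,g-1)\,\}.$$

*Proof.* For $x\in C$, the bundle $\mathcal E=(f_*A)(-x)$ is nef. The variety $X$ embeds in $\mathbf P(\mathcal E)$ with $A=H+f^*x$. □

**Theorem 5.5.** *Let $X$ be unramified over $Y$. If $L-K_X-5\Theta$ is nef, then $R(L)$ is Koszul.*

*Proof.* Take $\mathcal E=\mathcal O_Y$, so that $h=f$ and $H=0$. Let $\mathfrak W$ be the family of complexes
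$$B\otimes\bigotimes_l\big(\wedge^{i_l}N^*\otimes L[i_l]\big),$$
with $B$ nef and the product possibly empty. By Lemma 4.2, $f_*(L\otimes W)$ is $4$-positive for every $W\in\mathfrak W$.

Call $G\in D(X)$ *good* if $f_*(G\otimes W)$ is $2$-positive for every $W\in\mathfrak W$. Thus $L$ is good. We claim that if $G$ is good, then so is $M_G\otimes L$. By Lemma 3.2, $M_G\otimes L\otimes W$ is built from
$$f^*M_{f_*G}\otimes L\otimes W,\qquad f^*f_*G\otimes L\otimes W,\qquad G\otimes W'\quad(W'\in\mathfrak W).$$
Since $f_*G$ is $2$-positive, the pushforwards of the first two are $2$-positive by Theorem 2.3. The pushforward of the third is $2$-positive by hypothesis. This proves the claim.

Hence all the complexes $E_r$ of 1.3.2 are good. In particular $R\Gamma(E_r\otimes B)\le0$ for all nef $B$. By Observation 1.2 and induction on $r$, each $E_r$ is a globally generated bundle without higher cohomology. Finally, for $t\ge1$,
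$$H^1(M_{E_r}\otimes L^{\otimes t})=H^1(E_{r+1}\otimes L^{\otimes (t-1)})=0 .$$
So Lemma 1.3 applies. □

(5.6) No fixed multiple of $\Theta$ is base-point-free on all the varieties of Corollary 5.2. Let $T$ be a point, let all the curves have genus $g$, and let each $F_j$ lie over a general point. Then $h^0(Y,m\Theta)=1$ for $1\le m\le g$. By the Koszul complex and Serre vanishing, the same holds on any positive-dimensional complete intersection of sufficiently high degree. Here $g$ is arbitrary.

(5.7) The condition that $A_i-\Theta$ be nef cannot be weakened to ampleness, even for $X=Y$. In [CP], Theorem 1.1, $X$ is the product of a curve of genus $2$ and an elliptic curve, $A$ is ample, and $K_X+5A$ fails $N_0$.

For subvarieties of products of elliptic curves, Corollary 5.2 gives the bound $p+3$. This is optimal already for one elliptic curve [GL]. For the same reason the bound $3$ for normal generation is optimal.

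## 6. Open questions

We see three directions in which these results could be improved.

**6.1.** Can $2p+3$ be replaced by $p+3$ in Corollary 5.2, for all genera? Our argument treats tensor powers of $M_L$, and each factor costs almost $2$ when the genus is large. Green's bound on a curve uses the exterior power in an essential way, and we have no counterpart of that argument for the complexes of Theorem 2.3.

**6.2.** Does Corollary 5.2 hold for every finite morphism $X\to Y$ with $X$ smooth? Section 2 still applies to $f_*L$. What fails is Lemma 3.2, since the diagonal then meets the other components of $X\times_YX$.

**6.3.** Is there a constant $m$ such that $K_X+mA$ is normally generated for every smooth surface $X$ and every ample $A$? Our method does not decide this even for a product of two curves, when $A$ involves a correspondence between the factors and $A-\Theta$ is not nef.
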